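\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{times}

\numberwithin{equation}{section}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lap}{Lap}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Telescoping Proof for the Private Measure Mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
He, Vershynin and Zhu showed that their Private Measure Mechanism turns $n$
points of $[0,1]^d$ into $\e$-differentially private synthetic data with
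expected 1-Wasserstein error $O((\e n)^{-1/d})$ for $d\ge2$ and
$O(\log^2(\e n)/(\e n))$ for $d=1$. We give a short proof. A Lipschitz test
function is averaged up the partition tree, with the mechanism's own
consistency corrections as weights. The corrections then cancel from a
telescoping sum, and only the noise remains. This identity replaces the
transport construction of the original proof and its five lemmas. It applies
to every bounded metric space and every consistency rule that the mechanism
allows.
\end{abstract}

\maketitle

\section{Introduction}

Differential privacy \cite{DR} limits what a published result can reveal about
any one record. If the published result is itself a dataset, it can be analyzed
any number of times at no further cost in privacy. This note concerns how close
such a dataset can be to the true one, and gives a simpler proof of the optimal
bound in dimensions $d\ge2$ and of its one-dimensional counterpart.

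\subsection{Private synthetic data}

The input is a tuple $\XX=(x_1,\dots,x_n)$ of points in a bounded metric space
$(\Omega,\rho)$, with no distributional assumption. The output is a random
nonempty tuple $\YY$ of points in $\Omega$, possibly of another length. Write
$\mu_\XX$ and $\mu_\YY$ for their empirical probability measures. We want the
map $\XX\mapsto\YY$ to be private and fast, and the expected 1-Wasserstein
distance $\E W_1(\mu_\XX,\mu_\YY)$ to be small.

\subsection{Main results}

The \emph{Private Measure Mechanism} (PMM) of He, Vershynin and Zhu \cite{HVZ}
splits $\Omega$ repeatedly in two and perturbs the number of data points in
every cell. It then corrects the noisy counts, starting from the root, so that
the counts of two siblings add up to the count of their parent. We reprove the
main theorem of \cite{HVZ}.

\begin{theorem}[{PMM on the hypercube, \cite[Theorem 1.1]{HVZ}}]\label{thm:main}
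Consider $[0,1]^d$ with the $\ell^\infty$ metric, and let $\e n\ge2$. With the
parameters of Section~\ref{sec:guarantees}, PMM is $\e$-differentially private,
and for every input $\XX$ of size $n$,
\[
\E W_1(\mu_\XX,\mu_\YY)\le
\begin{cases}
18\,\log_2^2(\e n)\,(\e n)^{-1} & \text{if } d=1,\\
162\,(\e n)^{-1/d} & \text{if } d\ge2.
\end{cases}
\]
Once the data are binned, it runs in time $O(\e dn)$.
\end{theorem}

The statement spells out two conventions that are implicit in \cite{HVZ}. First,
$\e n$ must be kept away from $1$, where the first bound vanishes; the second
bound is trivial for $\e n<2$. Second, the running time counts the work on the
cells, as in \cite[Remark 4.5]{HVZ}, and repeated output points are listed with
multiplicities. Binning has to read every record and takes time $O(dn)$, which
is also $O(\e dn)$ when $\e$ is bounded below.

\subsection*{The idea of the proof}

The difficulty lies in the corrections. The correction at a cell depends on the
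noise at all of its ancestors, and it can be much larger than the noise at the
cell itself. We do not estimate the corrections at all. Given a Lipschitz
function $f$, we represent it on each cell by a number in the range spanned by
its values there, and we telescope along the tree. There is freedom in the
choice of these numbers. Since PMM corrects two siblings in the same direction,
we may take the number at the parent to be the average of the numbers at its
children, \emph{weighted by their corrections}. With this choice the
corrections contribute exactly zero.

\subsection*{Comparison to previous results}

The mechanism, the allocation of noise among the levels and the rates are due
to \cite{HVZ}. They improved, for $d\ge2$, on the rates of Boedihardjo, Strohmer
and Vershynin \cite{BSV}, who also proved a lower bound of order $n^{-1/d}$. Our
privacy proof and evaluation of the parameters are the routine calculations of
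\cite{HVZ}. The contribution of this note is the accuracy proof in
Section~\ref{sec:proof}.

The accuracy proof in \cite[Section 4.5]{HVZ} transforms $\XX$ into $\YY$ by
adding, removing and moving points. It introduces the \emph{flux} between two
pairs of counts, characterizes it in two ways, builds an interlocking sequence
of transfers on the tree, and bounds the flux by the noise. A fifth lemma and a
case distinction deal with the unequal sizes of $\XX$ and $\YY$. None of these
steps is needed here. The only fact we use about $W_1$ is its dual formula, and
the unequal sizes are handled by subtracting a constant from $f$.

Related mechanisms have been analyzed by following the errors of the counts down
the tree \cite{FMST,HCTX}, or by fitting a probability measure to noisy
statistics \cite{DAHY,DHZ}. In particular, Ding, He and Zhu \cite{DHZ} describe
PMM as an instance of their moment matching framework. The error theorem of that
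framework takes as inputs a comparison of $W_1$ with a norm and a near-optimal
fit in that norm. Our argument needs neither input, and no bound on the errors
of the corrected counts. Data-adaptive partitions are studied in \cite{He,ZAYA}.

Telescoping a Lipschitz function along nested partitions is a classical chaining
device. It is dual to the multiscale transport bounds of \cite{DSS,WB}, and it
is applied to Laplacian noise in \cite[Section 3.2]{He}. Usually the function is
represented on a cell by its value at a chosen point or by its mean. We are not
aware of an earlier use of the consistency corrections as weights.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:pmm} describes
PMM, states its guarantees and proves the accuracy bound.
Appendix~\ref{app:proofs} checks privacy and completes the proof of
Theorem~\ref{thm:main}, and Appendix~\ref{app:laplace} computes the mean size
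of the noise.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Differential privacy}

Call $\XX,\widetilde\XX\in\Omega^n$ \emph{adjacent} if they differ in one entry.
A randomized algorithm $\mathcal M$ is \emph{$\e$-differentially private} if
\[
\mathbb P\{\mathcal M(\XX)\in A\}\le e^{\e}\,
\mathbb P\{\mathcal M(\widetilde\XX)\in A\}
\]
for all adjacent inputs and all measurable sets $A$. Further processing of the
output, without access to the input, preserves this property
\cite[Proposition 2.1]{DR}.

The discrete Laplacian distribution $\Lap_\Z(\sigma)$ gives $z\in\Z$ a
probability proportional to $e^{-|z|/\sigma}$. A variable $\lambda$ with this
distribution satisfies $\E|\lambda|\le\sigma$; see Appendix~\ref{app:laplace}.

\subsection*{Wasserstein distance}

For finitely supported probability measures $\mu$ and $\nu$ on $\Omega$, the
distance $W_1(\mu,\nu)$ is the least value of $\E\rho(X,Y)$ over all couplings
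of $X\sim\mu$ and $Y\sim\nu$. By Kantorovich--Rubinstein duality \cite{Villani},
\begin{equation}\label{eq:KR}
W_1(\mu,\nu)=\sup\Big\{\int f\,d\mu-\int f\,d\nu\;:\;
f\colon\Omega\to\mathbb R\text{ is $1$-Lipschitz}\Big\}.
\end{equation}

\section{Private measure mechanism (PMM)}\label{sec:pmm}

\subsection{Binary partition and noisy counts}

Fix a depth $r\ge1$. The \emph{nodes} are the binary words $\theta$ of length
$|\theta|\le r$. Those of length $r$ are \emph{leaves}, and the others are
\emph{internal}. The parent of $\theta$ is denoted by $\theta^-$, and for the
root we set $\emptyset^-=\emptyset$. Fix nonempty cells $\Omega_\theta$,
independently of the data, such that $\Omega_\emptyset=\Omega$ and
$\Omega_\theta=\Omega_{\theta0}\sqcup\Omega_{\theta1}$ for internal $\theta$.
Put
\[
\Delta_j=\sum_{|\theta|=j}\diam(\Omega_\theta),\qquad
\Delta_{-1}=\diam(\Omega),\qquad
\delta=\max_{|\theta|=r}\diam(\Omega_\theta).
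\]
Given $\sigma_0,\dots,\sigma_r>0$, draw independent variables
$\lambda_\theta\sim\Lap_\Z(\sigma_{|\theta|})$. The \emph{true} and
\emph{noisy} counts are
\begin{equation}\label{eq:counts}
n_\theta=\#\{i:x_i\in\Omega_\theta\},\qquad
n'_\theta=\max(n_\theta+\lambda_\theta,0).
\end{equation}
Since $n_\theta\ge0$, we have $|n_\theta-n'_\theta|\le|\lambda_\theta|$.

\subsection{Consistency}

PMM replaces the noisy counts by nonnegative integers
$m_\theta=n'_\theta+c_\theta$. We call $c_\theta$ the \emph{correction} at
$\theta$. The requirements are that $c_\emptyset=0$ and that, at every internal
node,
\begin{equation}\label{eq:consistency}
m_{\theta0}+m_{\theta1}=m_\theta
\qquad\text{and}\qquad
c_{\theta0}\,c_{\theta1}\ge0.
\end{equation}
The sign condition is called \emph{comparability} in \cite{HVZ}. Any rule that
meets these requirements and sees only the noisy counts is allowed. One example
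is
\begin{equation}\label{eq:rule}
m_{\theta0}=\min(n'_{\theta0},m_\theta),\qquad
m_{\theta1}=m_\theta-m_{\theta0}.
\end{equation}
Indeed, either $c_{\theta0}=0$, or else $c_{\theta0}<0$ and $m_{\theta1}=0$, in
which case $c_{\theta1}\le0$.

\subsection{Synthetic data}

Algorithm~\ref{alg:pmm} fills the leaves according to the corrected counts. Its
convention for $m_\emptyset=0$ serves only to make $\mu_\YY$ well defined.

\begin{algorithm}[H]
\caption{Private Measure Mechanism \cite{HVZ}}\label{alg:pmm}
\begin{description}
\item[Input] data $\XX\in\Omega^n$, cells $(\Omega_\theta)$ and noise
magnitudes $\sigma_0,\dots,\sigma_r$.
\item[Count and perturb] Form the counts \eqref{eq:counts}.
\item[Correct] Set $m_\emptyset=n'_\emptyset$. Working from the root to the
leaves, split each $m_\theta$ into nonnegative integers that satisfy
\eqref{eq:consistency}.
\item[Output] a dataset $\YY$ with $m_\theta$ points in each leaf cell
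$\Omega_\theta$, placed without looking at $\XX$. If $m_\emptyset=0$, output
one fixed point of $\Omega$ instead.
\end{description}
\end{algorithm}

\subsection{Privacy and accuracy of Algorithm~\ref{alg:pmm}}
\label{sec:guarantees}

Privacy follows from the usual likelihood ratio calculation, which is given in
Appendix~\ref{app:privacy}.

\begin{theorem}[Privacy]\label{thm:privacy}
Algorithm~\ref{alg:pmm} is $\e$-differentially private whenever
$\sum_{j=0}^r2/\sigma_j\le\e$.
\end{theorem}

The next theorem contains \cite[Theorem 4.2]{HVZ}, with the constant $2$ in
place of $2\sqrt2$.

\begin{theorem}[Accuracy]\label{thm:accuracy}
For every outcome of the noise, the output of Algorithm~\ref{alg:pmm} satisfies
\begin{equation}\label{eq:pathwise}
W_1(\mu_\XX,\mu_\YY)\le
\delta+\frac1n\sum_{\theta}|\lambda_\theta|\,\diam(\Omega_{\theta^-}),
\end{equation}
where the sum runs over all nodes. Consequently,
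\begin{equation}\label{eq:mean}
\E W_1(\mu_\XX,\mu_\YY)\le\delta+\frac2n\sum_{j=0}^r\sigma_j\Delta_{j-1}.
\end{equation}
\end{theorem}

Direct substitution into the two theorems gives the following.

\begin{corollary}[Choice of noise]\label{cor:noise}
Suppose that $\Delta_{-1},\dots,\Delta_{r-1}$ are positive, and take
\begin{equation}\label{eq:sigma}
\sigma_j=\frac{2S}{\e\sqrt{\Delta_{j-1}}},
\qquad\text{where}\quad S=\sum_{j=0}^r\sqrt{\Delta_{j-1}}.
\end{equation}
Then Algorithm~\ref{alg:pmm} is $\e$-differentially private and
$\E W_1(\mu_\XX,\mu_\YY)\le\delta+4S^2/(\e n)$.
\end{corollary}

For Theorem~\ref{thm:main}, we bisect $[0,1]^d$ along the coordinates in cyclic
order, stop at depth $r=\lfloor\log_2(\e n)\rfloor$, and use \eqref{eq:sigma}.
Then $S$ is bounded by a geometric sum; see Appendix~\ref{app:cube}.

\begin{remark}[Adjacency]
The magnitudes in \cite{HVZ} are half of those in \eqref{eq:sigma}. They account
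for one changed count per level, as when a record is added or removed. Replacing
a record can change two counts per level, which explains the factor $2$ here and
in \cite{ZAYA}. Since Theorem~\ref{thm:accuracy} holds for all magnitudes, our
error bounds also hold for the smaller ones.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:accuracy}}\label{sec:proof}

\begin{proof}
If $m_\emptyset=0$, then $|\lambda_\emptyset|\ge n$, so the right side of
\eqref{eq:pathwise} is at least $\diam(\Omega)$ and the bound holds. Assume that
$m_\emptyset>0$. Let $f$ be $1$-Lipschitz, and subtract a constant so that
$\int f\,d\mu_\YY=0$. By \eqref{eq:KR}, it is enough to bound
$\frac1n\sum_i f(x_i)$ by the right side of \eqref{eq:pathwise}. The interval
$I_\theta=[\inf_{\Omega_\theta}f,\ \sup_{\Omega_\theta}f]$ has length at most
$\diam(\Omega_\theta)$ and is contained in $I_{\theta^-}$. Also,
$0\in I_\emptyset$.

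\smallskip
\emph{Averaging.}
We choose numbers $a_\theta\in I_\theta$, from the leaves to the root. At a
leaf, let $a_\theta$ be the mean of $f$ over the $m_\theta$ synthetic points in
$\Omega_\theta$, or any point of $I_\theta$ if there are none. Then
$\sum_{|\theta|=r}m_\theta a_\theta=0$, and $f\le a_\theta+\delta$ on each leaf
cell $\Omega_\theta$. Writing $e_\theta=n_\theta-m_\theta$, we get
\begin{equation}\label{eq:leaves}
\sum_{i=1}^n f(x_i)\le n\delta+\sum_{|\theta|=r}n_\theta a_\theta
=n\delta+\sum_{|\theta|=r}e_\theta a_\theta .
\end{equation}
At an internal node, let
\[
a_\theta=\frac{c_{\theta0}\,a_{\theta0}+c_{\theta1}\,a_{\theta1}}
{c_{\theta0}+c_{\theta1}},
\]
or $a_\theta=a_{\theta0}$ if both corrections vanish. Because
$c_{\theta0}c_{\theta1}\ge0$, this is a convex combination, so
$a_\theta\in I_\theta$. By construction,
\begin{equation}\label{eq:balance}
c_{\theta0}(a_{\theta0}-a_\theta)+c_{\theta1}(a_{\theta1}-a_\theta)=0.
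\end{equation}

\smallskip
\emph{Telescoping.}
At an internal node we have $e_\theta=e_{\theta0}+e_{\theta1}$ and
$e_{\theta b}=(n_{\theta b}-n'_{\theta b})-c_{\theta b}$ for $b=0,1$. Hence, by
\eqref{eq:balance},
\[
e_{\theta0}a_{\theta0}+e_{\theta1}a_{\theta1}-e_\theta a_\theta
=\sum_{b=0,1}e_{\theta b}(a_{\theta b}-a_\theta)
=\sum_{b=0,1}(n_{\theta b}-n'_{\theta b})(a_{\theta b}-a_\theta).
\]
Sum this over all internal nodes. On the left, only the leaves and the root
survive. Since $e_\emptyset=n_\emptyset-n'_\emptyset$, we obtain
\begin{equation}\label{eq:identity}
\sum_{|\theta|=r}e_\theta a_\theta
=(n_\emptyset-n'_\emptyset)\,a_\emptyset
+\sum_{\theta\ne\emptyset}(n_\theta-n'_\theta)(a_\theta-a_{\theta^-}).
\end{equation}
Both $a_\theta$ and $a_{\theta^-}$ lie in $I_{\theta^-}$, and both $a_\emptyset$
and $0$ lie in $I_\emptyset$. So each node $\theta$, including the root,
contributes at most $|\lambda_\theta|\diam(\Omega_{\theta^-})$ to the right side
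of \eqref{eq:identity}. Together with \eqref{eq:leaves}, this proves
\eqref{eq:pathwise}.

\smallskip
\emph{Taking expectations.}
At level $j$ we have $\E|\lambda_\theta|\le\sigma_j$ and
$\sum_{|\theta|=j}\diam(\Omega_{\theta^-})\le2\Delta_{j-1}$. This gives
\eqref{eq:mean}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSV}
M.~Boedihardjo, T.~Strohmer, and R.~Vershynin.
Private measures, random walks, and synthetic data.
\emph{Probability Theory and Related Fields}, 189:569--611, 2024.

\bibitem{DSS}
S.~Dereich, M.~Scheutzow, and R.~Schottstedt.
Constructive quantization: Approximation by empirical measures.
\emph{Annales de l'IHP Probabilit\'es et Statistiques}, 49(4):1183--1203, 2013.

\bibitem{DHZ}
R.~Ding, Y.~He, and Y.~Zhu.
Differentially private synthetic data via generalized moment matching.
arXiv:2610.30196, 2026.

\bibitem{DAHY}
K.~Donhauser et al.
Certified private data release for sparse Lipschitz functions.
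arXiv:2302.09680, 2023.

\bibitem{DR}
C.~Dwork and A.~Roth.
The algorithmic foundations of differential privacy.
\emph{Foundations and Trends in Theoretical Computer Science},
9(3--4):211--407, 2014.

\bibitem{FMST}
V.~Feldman, A.~McMillan, S.~Sivakumar, and K.~Talwar.
Instance-optimal private density estimation in the Wasserstein distance.
arXiv:2406.19566, 2024.

\bibitem{He}
Y.~He.
Intrinsic-dimensional Wasserstein guarantees for private synthetic measures.
arXiv:2609.17624, 2026.

\bibitem{HVZ}
Y.~He, R.~Vershynin, and Y.~Zhu.
Algorithmically effective differentially private synthetic data.
In \emph{Conference on Learning Theory}, PMLR 195, 2023.
Numbered references are to arXiv:2302.05552.

\bibitem{HCTX}
R.~Holland, S.~Camtepe, C.~Thapa, and M.~Xue.
Private synthetic data generation in bounded memory.
arXiv:2412.09756, 2024.

\bibitem{Villani}
C.~Villani.
\emph{Optimal Transport: Old and New}. Springer, 2009.

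\bibitem{WB}
J.~Weed and F.~Bach.
Sharp asymptotic and finite-sample rates of convergence of empirical measures
in Wasserstein distance.
\emph{Bernoulli}, 25(4A):2620--2648, 2019.

\bibitem{ZAYA}
R.~Zare Moayedi, A.~R. Asadi, M.~H. Yassaee, and G.~Aminian.
Geometry-adaptive mechanisms for private synthetic data.
arXiv:2609.33363, 2026.

\end{thebibliography}

\appendix

\section{Additional proofs}\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:privacy}}\label{app:privacy}

\begin{proof}
Let $(n_\theta)$ and $(\tilde n_\theta)$ be the true counts of adjacent inputs.
The cells of each level partition $\Omega$, so
$\sum_{|\theta|=j}|n_\theta-\tilde n_\theta|\le2$ for every $j$. For any integer
vector $(z_\theta)$, the triangle inequality gives
\[
\prod_\theta
\frac{\mathbb P\{n_\theta+\lambda_\theta=z_\theta\}}
{\mathbb P\{\tilde n_\theta+\lambda_\theta=z_\theta\}}
\le\exp\Big(\sum_\theta\frac{|n_\theta-\tilde n_\theta|}{\sigma_{|\theta|}}\Big)
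\le\exp\Big(\sum_{j=0}^r\frac2{\sigma_j}\Big)\le e^\e .
\]
Thus the vector $(n_\theta+\lambda_\theta)$ is $\e$-differentially private. The
output $\YY$ is computed from this vector without further access to the data.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:cube}

\begin{proof}
Privacy is part of Corollary~\ref{cor:noise}. Put $N=\e n\ge2$, so that
$2^r\le N<2^{r+1}$.

\smallskip
\emph{Accuracy.}
Each of the $2^j$ cells of level $j$ has diameter
$2^{-\lfloor j/d\rfloor}\le2\cdot2^{-(j+1)/d}$. Therefore
\[
\delta\le2N^{-1/d}
\qquad\text{and}\qquad
\Delta_{j-1}\le2^{j(1-1/d)}\quad(0\le j\le r).
\]
If $d=1$, then $S\le r+1\le2\log_2N$, and Corollary~\ref{cor:noise} bounds the
expected error by
\[
\frac{2+16\log_2^2N}{N}\le\frac{18\log_2^2N}{N}.
\]
If $d\ge2$, the numbers $2^{j(1-1/d)/2}$ form a geometric progression with ratio
at least $2^{1/4}$. Hence
\[
S^2\le\frac{2^{r(1-1/d)}}{(1-2^{-1/4})^2}\le40\,N^{1-1/d},
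\]
and the expected error is at most $(2+160)N^{-1/d}$.

\smallskip
\emph{Running time.}
We charge unit cost for an arithmetic operation, a rounding, an array access and
a draw from $\Lap_\Z$. The leaf cells form a product grid, so $d$ roundings
locate the bin of a record, and binning costs $O(d)$ per record. The tree has
fewer than $2N$ nodes, and their boxes can be listed in time $O(dN)$. Starting
from the leaf counts, one upward pass computes all $n_\theta$ and $n'_\theta$.
One downward pass computes all $m_\theta$, using \eqref{eq:rule} or any other
constant-time rule. Both passes cost $O(1)$ per node. Finally, writing down the
center of each leaf cell with its multiplicity $m_\theta$ costs $O(d)$ per leaf.
The total after binning is $O(dN)=O(\e dn)$.
\end{proof}

\section{Discrete Laplacian distribution}\label{app:laplace}

Let $\lambda\sim\Lap_\Z(\sigma)$ and $p=e^{-1/\sigma}$. Then
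$\mathbb P\{\lambda=z\}=\frac{1-p}{1+p}\,p^{|z|}$ for $z\in\Z$, and since
$\sinh t\ge t$ for $t\ge0$,
\[
\E|\lambda|=2\,\frac{1-p}{1+p}\sum_{k\ge1}kp^k
=\frac{2p}{1-p^2}=\frac1{\sinh(1/\sigma)}\le\sigma .
\]

\end{document}
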